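\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\q}{\mathfrak q}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}

\title[Asymptotic Green packing]{The asymptotic Green packing constant of a compact Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

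\begin{abstract}
Let $q_N$ be the least possible supremum of a sum of $N$ normalized Green kernels on a compact Riemann surface with a smooth positive probability form. Hedenmalm and Xie bounded $q_N$ by a constant depending on the surface and the form. We prove that $q_N$ converges, at a polynomial rate, to an absolute constant lying between $5\pi/(36\sqrt3)=0.2519\ldots$ and $\frac14\log3=0.2746\ldots$.

The optimal $\beta$-Bergman energies also have universal limits. For all sufficiently small $\beta$ we determine the limit exactly: it is the energy of the triangular lattice. This step uses the recent theorem on universal optimality in the plane.

For hyperbolic surfaces we give a formula for $q_N$ whose error is uniform in the moduli and in the genus. A pinched geodesic of length $\ell$ contributes a multiple of $\log(1/\ell)$ or of $\log\log(1/\ell)$, according to an integrality condition.
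\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

A polynomial of positive degree has zeros, so its Fubini--Study norm cannot be constant on the sphere. The ratio of its maximum to its geometric mean measures how close to constant it is. The logarithm of this ratio is the supremum of a sum of Green kernels, and in that form the question makes sense on any compact Riemann surface.

On the sphere and on tori, Etayo, Hedenmalm and Ortega-Cerd\`a \cite{EHO} bounded the optimal ratio independently of the degree. Hedenmalm and Xie \cite[Theorem~1.4.1]{HX} obtained such a bound on every compact surface, together with a positive lower bound. Their constants are not explicit and depend on the surface. They asked whether the optimal constant converges as the degree grows, possibly to a planar constant with hexagonal extremals. They also asked how it behaves near the boundary of moduli space. Here we replace their bound by asymptotic formulas that address both questions.

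\subsection{Setting and conventions}

Let $X$ be a connected compact Riemann surface with a smooth positive probability form $\sigma$. The Green kernel is normalized by $\mathrm{dd}^cU_X(\cdot,w)=\delta_w-\sigma$ and $\int U_X(\cdot,w)\,d\sigma=0$, so that $U_X(z,w)=\log|z-w|+O(1)$. For $W=(w_1,\dots,w_N)$ and $0<\beta\le\infty$, put
\[
V_W=\sum_{j=1}^NU_X(\cdot,w_j),\qquad
q_{N,\beta}(X,\sigma)=\min_{W\in X^N}\log\|e^{V_W}\|_\beta,
\]
where $\|\cdot\|_\beta$ is the $L^\beta(\sigma)$ norm. The minimum exists by compactness. Thus $q_N:=q_{N,\infty}=\min_W\sup V_W$ is the optimal packing constant, and $\Theta_{N,\beta}=e^{\beta q_{N,\beta}}$ is the optimal $\beta$-Bergman energy of \cite{HX}. We define absolute constants by
\[
\q_\beta:=\inf\{q_{N,\beta}(\T):\ \T\text{ a flat torus},\ N\ge1\}.
\]
Let $\omega=e^{i\pi/3}$ and $\Lambda=\Z+\Z\omega$. We write $U$ for the Green kernel of $\C/\Lambda$ with pole at $0$, and $\langle\cdot\rangle$ for the mean over $\C/\Lambda$. Our Laplacian is $\Delta=\partial_x^2+\partial_y^2$ in the plane, and $v^-=\max(-v,0)$. The positive constants $c,C$ are absolute unless stated otherwise. In Section~\ref{sec:limit} they may depend on $\beta$.

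\subsection{Statement of the main results}

To leading order, the optimal constant depends on neither the surface nor the form.

\begin{theorem}\label{thm:main}
For every $(X,\sigma)$ and $0<\beta\le\infty$,
\[
|q_{N,\beta}(X,\sigma)-\q_\beta|\le C(X,\sigma,\beta)\,N^{-\min(1,\beta)/25},\qquad N\ge1.
\]
Moreover,
\[
\frac{5\pi}{36\sqrt3}\le\q_\infty\le\frac14\log3 .
\]
\end{theorem}

We expect that $\q_\infty=\frac14\log3$, the value of the triangular lattice, but we do not prove this. For small exponents we do prove the corresponding equality.

\begin{theorem}\label{thm:small}
There is an absolute constant $\beta_0>0$ such that, for $0<\beta\le\beta_0$ and every $(X,\sigma)$,
\[
\lim_{N\to\infty}\Theta_{N,\beta}(X,\sigma)=\langle e^{\beta U}\rangle .
\]
For these $\beta$, every configuration on a flat torus satisfies $\int e^{\beta V_W}d\sigma\ge\langle e^{\beta U}\rangle$. Equality holds exactly when $W$ lifts to a triangular lattice.
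\end{theorem}

Now let $X$ have genus $\g\ge2$, and let $\sigma$ be its normalized hyperbolic area. Let $\Gamma$ be the set of simple closed geodesics of length $\ell_\gamma\le1$, each given an orientation. Call $\alpha\in(\R/\Z)^\Gamma$ \emph{balanced} if, for every component $Y$ of the complement of these geodesics, with boundary $\partial Y=\sum n_\gamma\gamma$,
\[
\sum_\gamma n_\gamma\alpha_\gamma+N\sigma(Y)\equiv0\pmod 1 .
\]
For $\lambda>0$ define
\begin{equation}\label{eq:E}
k_a(y)=\int_a^y\frac{t-a}{\lambda^2+t^2}\,dt,\qquad
E(\lambda,\alpha)=\int_\R\min_{a\in\alpha+\Z}k_a(y)\,dy .
\end{equation}
This function accounts for the dependence of $q_N$ on the moduli.

\begin{theorem}\label{thm:moduli}
There are absolute constants $\kappa_0,C$ such that, for every closed hyperbolic surface and every $N$ with $\kappa:=N/(4\pi(\g-1))\ge\kappa_0$,
\[
\Bigl|q_N-\q_\infty-\frac1{2\g-2}\min_{\alpha\text{ balanced}}\ \sum_{\gamma\in\Gamma}E(\kappa\ell_\gamma,\alpha_\gamma)\Bigr|\le C\kappa^{-1/25}.
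\]
\end{theorem}

In fixed genus the minimum can be evaluated up to a bounded error.

\begin{corollary}\label{cor:moduli}
Put $M_\gamma=\log(e+1/(N\ell_\gamma))$. For $\kappa\ge\kappa_0$,
\[
q_N=\frac1{2\g-2}\min_S\Bigl(\sum_{\gamma\in S}M_\gamma+2\sum_{\gamma\in\Gamma\setminus S}\log M_\gamma\Bigr)+O_\g(1).
\]
Here $S$ ranges over the subsets of $\Gamma$ such that cutting along $\Gamma\setminus S$ leaves only components $Y$ with $N\sigma(Y)\in\Z$.
\end{corollary}

For example, fix $N$ in this range and pinch a single geodesic of length $\ell$. If it separates off a part $Y$ with $N\sigma(Y)\notin\Z$, then $q_N=\log(1/\ell)/(2\g-2)+O(1)$. In all other cases $q_N=\log\log(1/\ell)/(\g-1)+O(1)$. We do not treat degrees with $\kappa<\kappa_0$.

\subsection{Status of universal optimality}\label{sub:uo}

Theorem~\ref{thm:small} uses the following result of OpenAI \cite[Theorem~1.1]{OAI}. Let $\mathcal C\subset\R^2$ be locally finite, and let $\mathcal C_R$ be its part in the disk $|x|\le R$. Assume $\#\mathcal C_R\sim\pi R^2$. Then, for every nonnegative completely monotone $g$,
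\[
\liminf_{R\to\infty}\frac1{\#\mathcal C_R}\sum_{x\ne y\in\mathcal C_R}g(|x-y|^2)
\]
is at least its value for the triangular lattice of density one. The source is a recent preprint, and a Lean formalization of the statement is reported with it. We need only Gaussians and periodic configurations. None of our other results depends on it.

\subsection{Relation to earlier work}

The closest results are those of \cite{HX} and its companion \cite{HX2}, which give $\Theta_{N,\beta}-1\asymp_X\beta^2$ for small $\beta$. Planar zero packing, with the triangular lattice as conjectured extremal, goes back to Hedenmalm \cite{Hed}. Wennman \cite{Wen} used cutoffs and $\bar\partial$-corrections in that setting.

Our $\bar\partial$-estimate follows Berndtsson's maximum principle method \cite{Ber}. Collar modes like those of Section~\ref{sec:moduli} were used for Bergman kernels by Sun \cite{Sun}. The treatment of distant pairs in Section~\ref{sec:small} follows the strategy of Theil \cite{Theil}. For pair energies, see \cite{FP} on uniqueness of the triangular minimizer and \cite{MS} on its rigidity in the Coulomb case. Those results do not directly apply to the Bergman energy, which is not a pair energy.

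\subsection{Organization}

Section~\ref{sec:dbar} provides the analytic tools. Section~\ref{sec:limit} proves Theorem~\ref{thm:main} by gluing almost optimal planar pieces. Section~\ref{sec:small} proves Theorem~\ref{thm:small} by perturbing the quadratic energy $\int V_W^2$. Section~\ref{sec:moduli} treats hyperbolic surfaces.

\section{Sections and the $\bar\partial$-equation}\label{sec:dbar}

\subsection{The potential identity}

Give $X$ the conformal metric with area element $dA=N\,d\sigma$. Let $L$ be a Hermitian holomorphic line bundle with Chern form $N\sigma$. A nonzero holomorphic section $s$ with zeros $W$ satisfies $\Delta\log|s|=2\pi(\sum\delta_{w_j}-1)$. Hence $V_W=\log|s|-\int\log|s|\,d\sigma$. Every $W$ arises in this way from the bundle $\mathcal O(W)$, so
\begin{equation}\label{eq:sec}
q_{N,\beta}=\min_{L,s}\Bigl(\log\|s\|_\beta-\int\log|s|\,d\sigma\Bigr).
\end{equation}
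Put $\phi_\beta(v)=(e^{\beta v}-1)/\beta-v$. Put $\phi_\infty(v)=-v$ for $v\le0$, and $\phi_\infty(v)=+\infty$ otherwise. These functions are nonnegative. On any probability space,
\begin{equation}\label{eq:phi}
\min_{t>0}\int\phi_\beta(\log|ts|)=\log\|s\|_\beta-\int\log|s|,
\end{equation}
and the minimum is attained when $\|ts\|_\beta=1$.

\subsection{Almost flat metrics}

We call the metric \emph{$\kappa$-flat} if the following hold.
\begin{enumerate}
\item[(F1)] The Gaussian curvature $K$ is at least $-1/\kappa$.
\item[(F2)] For each $x$ there is a holomorphic map $\pi_x:D(0,\sqrt\kappa/2)\to X$ with $\pi_x(0)=x$ that pulls the metric back to $\rho|dz|^2$, where $|\rho-1|\le|z|^2/\kappa$.
\item[(F3)] For $r\le\sqrt\kappa/2$, the set $X_r$ of points $x$ such that $\pi_x$ is injective on $D(0,r)$ satisfies $\sigma(X\setminus X_r)\le3r/\sqrt\kappa$.
\end{enumerate}
For fixed $(X,\sigma)$ these hold with $\kappa=c(X,\sigma)N$ and $X_r=X$. To see this, take centered coordinates from a finite atlas, normalize the density to $1+O(|z|^2)$ by a quadratic change of variable, and dilate by $\sqrt N$.

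Throughout Sections~\ref{sec:dbar} and~\ref{sec:limit} the metric is $\kappa$-flat with $\kappa$ sufficiently large, and $L$ is any bundle as above. By (F2), $\pi_x(D(0,r))$ lies between the balls of radii $0.8r$ and $1.2r$ about $x$. By (F1), a ball of radius $r$ has area at most $\pi r^2e^{r/\sqrt\kappa}$.

If $|\rho-1|\le\eta$ on a disk $D(z_0,R)$, then the pullback of $L$ has a holomorphic frame $e$ there with
\begin{equation}\label{eq:frame}
\log|e|=-\tfrac\pi2|z-z_0|^2+O(\eta R^2).
\end{equation}
Indeed, the function $-\frac\pi2|z-z_0|^2-\int_{D(z_0,R)}(\rho(\zeta)-1)\log|(z-\zeta)/R|\,d^2\zeta$ has Laplacian $-2\pi\rho$, so it is the logarithmic norm of a frame.

\subsection{A pointwise estimate}

The following bound does not involve the injectivity radius.

\begin{lemma}\label{lem:dbar}
There is a linear operator $T$ on smooth $L$-valued $(0,1)$-forms such that $\bar\partial T\mu=\mu$ and
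\[
|T\mu(x)|\le C\sup_{y}|\mu(y)|\,e^{-\dist(x,y)} .
\]
\end{lemma}

\begin{proof}
On $(0,1)$-forms the Bochner--Kodaira formula reads $2\bar\partial\bar\partial^*=\nabla^*\nabla+2\pi+K$, and $2\pi+K\ge5$. We may therefore solve $\bar\partial\bar\partial^*\nu=\mu$ and put $T\mu=\bar\partial^*\nu$. The same formula gives
\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\nu|^2\ge|\nabla\nu|^2+5|\nu|^2-2|\nu||\mu| .
\end{equation}
By Kato's inequality, $\Delta|\nu|\ge5|\nu|-2|\mu|$ wherever $\nu\ne0$.

Fix $x$, and put $h=\cosh\dist(x,\cdot)$ and $m=\sup|\mu|/h$. Laplacian comparison gives $\Delta h\le2h$ in the barrier sense. At a positive maximum of $|\nu|/h$ we thus have $\Delta|\nu|\le2|\nu|$, and so $|\nu|\le|\mu|$ at that point. Hence $|\nu|\le mh$ everywhere.

Pull \eqref{eq:bochner} back by $\pi_x$ and integrate it against a cutoff supported in $D(0,2)$. This gives $\int_{D(0,1)}|\nabla\nu|^2\le Cm^2$. Since $|T\mu|\le C|\nabla\nu|$ and $\bar\partial T\mu=\mu$, the Cauchy--Pompeiu formula in the frame \eqref{eq:frame} yields $|T\mu(x)|\le Cm$.
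\end{proof}

\subsection{Peak sections and random phases}

Correcting truncated Gaussians gives a summable family of sections.

\begin{lemma}\label{lem:peak}
There is an absolute constant $r_0$, and there are holomorphic sections $p_j$ of $L$, such that $\sum_j|p_j|\le C$ on $X$ and $\max_j|p_j|\ge1$ on $X_{r_0}$.
\end{lemma}

\begin{proof}
Take a maximal $1$-separated set $\{x_j\}$ in $X_{r_0}$. In the chart $\pi_{x_j}$, \eqref{eq:frame} gives a frame $e_j$ on $D(0,r_0)$ whose norm is within a factor $2$ of $e^{-\pi|z|^2/2}$. Let $\chi$ be a cutoff in this disk that equals $1$ on $D(0,r_0-1)$, and put $p_j=\chi e_j-T\bar\partial(\chi e_j)$.

The correction is at most $Ce^{-(r_0-1)^2}$. So for a large fixed $r_0$ we have $|p_j|\ge c$ on the unit ball about $x_j$. The supports of the $\chi e_j$ have bounded overlap. Linearity of $T$ then gives $\|\sum\xi_jp_j\|_\infty\le C$ whenever all $|\xi_j|=1$, which means that $\sum|p_j|\le C$. Finally, divide by $c$.
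\end{proof}

From now on $\xi,\xi_j$ are independent and uniformly distributed on the unit circle. Jensen's formula $\E\log|a+\xi b|=\log\max(|a|,|b|)$, applied one variable at a time, gives
\begin{equation}\label{eq:random}
\E\log\Bigl|s+\sum_j\xi_jp_j\Bigr|\ge\log\max\bigl(|s|,\max_j|p_j|\bigr).
\end{equation}

\section{The universal limit}\label{sec:limit}

\subsection{The planar problem}

Let $Q_R=[-R/2,R/2]^2$, and define
\[
a_\beta(R)=\inf_F\Bigl(\log\|F\|_{\beta,Q_R}-R^{-2}\int_{Q_R}\log|F|\Bigr).
\]
Here $F=fe^{-\pi|z|^2/2}$ with $f\not\equiv0$ holomorphic near $Q_R$, and the norm is taken with normalized area. On a flat torus of area $N$, every translate of $V_W$ lifts to a function of the form $\log|F|$. Averaging over translations and using Jensen's inequality, we obtain
\begin{equation}\label{eq:aq}
0\le a_\beta(R)\le\q_\beta\le\sup U .
\end{equation}
We use the parameters
\[
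R=\kappa^{1/8},\qquad\eps=R^{-1/3},\qquad\beta_*=\min(1,\beta),\qquad\delta=\eps^{\beta_*}\log(1/\eps),
\]
for which $\delta\le C\kappa^{-\beta_*/25}$.

\subsection{Tiling by squares}

Most of the surface is covered by almost Euclidean copies of $Q_R$.

\begin{lemma}\label{lem:tile}
There are disjoint sets $S_j$ with $\sigma(X\setminus\bigcup S_j)\le C/R$ and the following properties. Each $S_j$ is the image of the interior of $Q_R$ in an injective holomorphic chart with $\rho=1+O(R^{-4})$. In this chart $L$ has a frame with $\log|e_j|=-\frac\pi2|z|^2+O(R^{-2})$. The ball of radius $R^2$ about any point of $S_j$ lies in an embedded disk.
\end{lemma}

\begin{proof}
A maximal $R^2$-separated set $\{x_i\}\subset X_{4R^2}$ has at most $CN/R^4$ points, and the disks $B_i=\pi_{x_i}(D(0,2R^2))$ cover $X_{4R^2}$. In the $i$th chart draw a grid of mesh $R$. Keep the open squares whose images lie in $B_i\setminus\bigcup_{k<i}B_k$.

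Up to a null set, an uncovered point of $X_{4R^2}$ is within distance $2R$ of some $\partial B_k$. Each such neighborhood has area at most $CR^3$. Together with (F3), this proves the measure bound. The other assertions follow from (F2) and \eqref{eq:frame}.
\end{proof}

By \eqref{eq:phi}, every nonzero holomorphic section satisfies
\[
\int_{S_j}\phi_\beta(\log|s|)\,dA\ge R^2\bigl(a_\beta(R)-CR^{-2}\bigr).
\]
There are $(1+O(1/R))N/R^2$ squares, so
\begin{equation}\label{eq:lower}
\int_{\bigcup S_j}\phi_\beta(\log|s|)\,d\sigma\ge a_\beta(R)-C/R .
\end{equation}

\subsection{Gluing}

A glued section may be very small near the seams. We therefore estimate only its truncated logarithm, and remove the truncation afterwards with \eqref{eq:random}.

\begin{proposition}\label{prop:glue}
The bundle $L$ has a holomorphic section $s_1$ with
\[
\log\|s_1\|_\beta\le C\delta,\qquad\int\log\max(|s_1|,\eps)\,d\sigma\ge-a_\beta(R)-C\delta .
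\]
\end{proposition}

\begin{proof}
Choose $F=fe^{-\pi|z|^2/2}$ with $\|F\|_{\beta,Q_R}=1$ and with mean logarithm at least $-a_\beta(R)-\eps$. Take a cutoff $0\le\chi\le1$ that equals $1$ on $Q'=Q_{(1-8\eps)R}$, is supported in $Q_{(1-4\eps)R}$, and has $|\nabla\chi|\le C/(\eps R)=C\eps^2$. Define $s_0=\chi fe_j$ on $S_j$ and $s_0=0$ elsewhere. Put $u=T\bar\partial s_0$ and $s_1=s_0-u$. By Lemma~\ref{lem:tile}, $\|s_0\|_\beta\le1+C\eps$.

We claim that $\|u\|_\beta\le C\eps^2$. For $\beta=\infty$ this is immediate from Lemma~\ref{lem:dbar}. For $\beta<\infty$, subharmonicity gives $|F(z)|^\beta\le C\int_{D(z,1)}|F|^\beta$. Hence
\[
|u(x)|^\beta\le C\eps^{2\beta}\sum_j\int_{S_j}|F(y)|^\beta e^{-\beta\dist(x,y)}\,dA(y).
\]
For $\kappa\ge4/\beta^2$ the exponential has bounded integral in $x$, and the claim follows. Since $\|\cdot\|_\beta^{\beta_*}$ is subadditive, we obtain the first assertion.

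The normalization of $F$ gives $\int_{Q_R}|\log|F||\le CR^2$. By Jensen's inequality it also gives $\int_{Q_R\setminus Q'}\log|F|\le CR^2\eps\log(1/\eps)$. The images of $Q'$ cover all but $\sigma$-measure $C\eps$ of the surface. Therefore
\[
\int\log\max(|s_0|,\eps)\,d\sigma\ge-a_\beta(R)-C\eps\log(1/\eps).
\]
Finally, $\log\max(|s_1|,\eps)\ge\log\max(|s_0|,\eps)-\log(1+|u|/\eps)$. The last logarithm has integral at most $C(\|u\|_\beta/\eps)^{\beta_*}\le C\eps^{\beta_*}$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
Suppose $X_{r_0}=X$, and put $s=s_1+\eps\sum\xi_jp_j$. For all phases, $\log\|s\|_\beta\le C\delta$. By \eqref{eq:random} and Proposition~\ref{prop:glue}, some choice of phases gives $\int\log|s|\,d\sigma\ge-a_\beta(R)-C\delta$. Combining this with \eqref{eq:sec}, \eqref{eq:phi} and \eqref{eq:lower}, we get
\[
a_\beta(R)-C/R\le q_{N,\beta}\le a_\beta(R)+C\delta .
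\]
A square torus with $N\ge\kappa$ is $\kappa$-flat. Applying the upper bound to it and recalling \eqref{eq:aq}, we find
\begin{equation}\label{eq:rate}
0\le\q_\beta-a_\beta(R)\le C\delta .
\end{equation}
The two displays prove the assertion for large $N$, with $\kappa=c(X,\sigma)N$. The remaining degrees are absorbed in the constant.
\end{proof}

\subsection{Bounds for the limit}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:main}]
Let $m\ne0$ satisfy $m\Lambda\subset\Lambda$. Then $U(mz)=\sum_{p\in m^{-1}\Lambda/\Lambda}U(z+p)$, because both sides have mean zero and the same Laplacian. Letting $z\to0$ gives $\sum_{p\ne0}U(p)=\log|m|$.

Take $m=2$ and $m=i\sqrt3$, and use symmetry. We find $U=\frac13\log2$ at the three half-periods, and $U=\frac14\log3$ at the two centers of lattice triangles. These five points are critical by symmetry. The Green function of a flat torus has at most five critical points \cite{LW}. So $\sup U=\frac14\log3$, which proves the upper bound.

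For the lower bound, take a flat torus of area $N$. Put $h=\sup V_W-V_W\ge0$ and $\psi=\frac\pi2\dist(\cdot,W)^2$. Then $\Delta\psi\le2\pi$ as a measure. Also, $\psi$ is smooth near $W$ and vanishes on $W$. Thus
\[
2\pi N\sup V_W=2\pi\int h\ge\int h\,\Delta\psi=\int\psi\,\Delta h=2\pi\int\psi .
\]
Fejes T\'oth's moment theorem \cite{FT} states that $\int_Q\dist(\cdot,Z)^2\ge\frac5{18\sqrt3}|Q|^2/n$ for a square $Q$ and any set $Z$ of at most $n$ points. Apply it to large squares in the universal cover. This gives $\int\psi\ge5\pi N/(36\sqrt3)$.
\end{proof}

In this test the measure $2\pi-\Delta\psi$ is spread along the Voronoi edges, whereas $U$ is maximal only at the Voronoi vertices. This accounts for the remaining gap of about nine percent.

\begin{problem}
Is $\q_\infty=\frac14\log3$? Does Theorem~\ref{thm:small} hold for every $\beta>0$?
\end{problem}

\section{Crystallization for small exponents}\label{sec:small}

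\subsection{The defect of a configuration}

Let $W$ consist of $N$ points on a flat torus $\T$, and put $V=V_W$. We scale $\T$ to have area $A_0N$, where $A_0=\sqrt3/2$ is the covolume of $\Lambda$. Integrals in this section use Euclidean area. Potentials lift to finite covers, so we may assume that all nonzero periods have length at least $100$.

A \emph{bond} is an unordered pair of points of $W$ at distance less than $2/\sqrt3$. Let $B$ be the number of bonds, and write $\eps_b=|b|-1$ for a bond $b$ of length $|b|$. Define
\[
\cD=|B-3N|+\Bigl|\sum_b\eps_b\Bigr|+\sum_b\eps_b^2,\qquad
\cX=\int_\T V^2-|\T|\langle U^2\rangle .
\]
We first prove that $\cD\le C\cX$. We then show that passing from $\int V^2$ to the Bergman energy costs only a small multiple of $\cX$.

\subsection{Nearest neighbors}

Put $g_\tau(r)=e^{-\tau(r^2-1)}$. For large $\tau$ the bonds alone control the defect.

\begin{lemma}\label{lem:bonds}
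For all sufficiently large $\tau$, we have $\sum_bg_\tau(|b|)\ge3N+c\tau\cD$.
\end{lemma}

\begin{proof}
Let $P$ be the number of pairs at distance less than $0.9$, and call the points of such pairs \emph{crowded}. Divide $\T$ into the Voronoi cells of a maximal $0.4$-separated set. A cell with $m$ crowded points contains at most $m+1$ points, and $\sum m^2\le4P$. So at most $CP$ bonds have a crowded endpoint.

The other bonds do not cross, because a convex quadrilateral with diagonals shorter than $2/\sqrt3$ has a side shorter than $\sqrt{2/3}<0.9$. Euler's formula therefore gives
\begin{equation}\label{eq:euler}
B\le3N+CP .
\end{equation}

Let $S(r)$ be the area of the intersection of two disks of radius $1/\sqrt3$ with centers at distance $r$, normalized so that $S(1)=1$. Apply inclusion--exclusion to the disks of this radius about $W$. For $\Lambda$ the disks cover the plane with multiplicity at most two, so the resulting inequality is an equality there. Hence
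\[
\Sigma:=\sum_bS(|b|)-3N\ge0 .
\]
As a function of $t=r^2-1\in[-1,1/3]$, the function $S$ is strictly decreasing, and $S=1-\gamma t+O(t^2)$ with $\gamma>0$. We claim that, for large $\tau$,
\[
e^{-\tau t}-1-\frac\tau\gamma(S-1)\ge c\tau t^2+\tau^2\mathbf 1_{\{r<0.9\}} .
\]
We use the elementary inequality
\begin{equation}\label{eq:exp}
e^{-x}-1+x\ge\tfrac13\min(x^2,|x|).
\end{equation}
It proves the claim for $|t|\le t_0$, where $t_0$ is a small absolute constant. For $t\ge t_0$ the left side is at least $c\tau-1$. For $t\le-t_0$ it is at least $e^{\tau t_0}-C\tau$. This proves the claim.

Summing over the bonds, we obtain
\[
\sum_bg_\tau(|b|)-3N\ge\Bigl(\frac\tau\gamma-1\Bigr)(3N-B)+\frac\tau\gamma\Sigma+c\tau\sum_b\eps_b^2+\tau^2P .
\]
By \eqref{eq:euler}, the right side is at least $c\tau(|B-3N|+\Sigma+\sum\eps_b^2)$ for large $\tau$. The relation $\Sigma=B-3N-2\gamma\sum\eps_b+O(\sum\eps_b^2)$ then controls $|\sum\eps_b|$ as well.
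\end{proof}

Call $w\in W$ \emph{regular} if it has exactly six bonds and every bond with an endpoint within distance $3$ of $w$ has $|\eps_b|\le10^{-3}$. A regular point is surrounded by six almost equilateral triangles of bonds.

The second condition fails for at most $C\cD$ points, and these points carry at most $C\cD$ bonds. This follows from $P\le100\cD$ and the count of crowded bonds above. A point satisfying the second condition has at most six bonds. Since $2B\ge6N-2\cD$, we conclude that
\begin{equation}\label{eq:regular}
\text{at most $C\cD$ points are irregular, and they carry at most $C\cD$ bonds.}
\end{equation}

\subsection{Distant pairs}

The remaining pairs are a small perturbation of the bonds.

\begin{proposition}\label{prop:stable}
We have $\cD\le C\cX$.
\end{proposition}

\begin{proof}
Lift $W$ to the plane. Let $\mathcal E_\tau$ be the sum of $g_\tau(|w-w'|)$ over ordered pairs of distinct labeled points, modulo periods, minus $N\sum_{\lambda\in\Lambda\setminus\{0\}}g_\tau(|\lambda|)$. The theorem quoted in Section~\ref{sub:uo} gives $\mathcal E_\tau\ge0$ for all $\tau>0$. It extends to multiple points by continuity.

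With $\mu=\sum\delta_{w_j}-1/A_0$, we have $\int V^2=4\pi^2\int_0^\infty t\,(e^{t\Delta}\mu,\mu)\,dt$. Subtracting $N$ times the same identity for $\C/\Lambda$ gives
\[
\cX=\pi\int_0^\infty e^{-1/(4t)}\,\mathcal E_{1/(4t)}\,dt .
\]
It is therefore enough to prove that $\mathcal E_\tau\ge\cD$ for all large $\tau$.

Let $\Lambda_+=\{m+n\omega:m\ge1,\ n\ge0\}\setminus\{1\}$. Its six rotations partition the lattice vectors of length greater than $1$. For each $\lambda\in\Lambda_+$, fix a chain of at most $C|\lambda|$ lattice triangles, each sharing a side with the next. The chain starts at $T_0=(0,1,\omega)$, runs once around $0$, and ends at a triangle with vertex $\lambda$.

Given an oriented bond $b=(w,w')$, we copy this chain. Start from the bond triangle to the left of $b$, and cross the corresponding sides. This is possible as long as the vertices met are regular. Let $b_1,\dots,b_n$ be the oriented sides met, so $n\le C|\lambda|$. Call $b$ \emph{$\lambda$-good} if all vertices met are regular and $|\eps_{b_i}|\le c|\lambda|^{-2}$ for all $i$, where $c$ is small.

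Each map $b\mapsto b_i$ is injective, since the chain can be retraced. Counting according to the first failure and using \eqref{eq:regular}, we see that all but $C|\lambda|^5\cD$ oriented bonds are $\lambda$-good.

For a $\lambda$-good $b$ with unit direction $\hat b$, let $x_\lambda(b)$ be the copy of $\lambda$. The vector $x_\lambda(b)-w$ is a sum of at most $n$ sides, whose directions come from $\hat b$ by adding angles of the triangles. Hence $|x_\lambda(b)-w-\lambda\hat b|\le1/10$. The six bonds at $w$ also have directions within $1/(10|\lambda|)$ of the vectors $\omega^j\hat b$. It follows that the pairs $(w,x_\lambda(b))$ are distinct for distinct $(b,\lambda)$, and that none of them is a bond.

As a function of the side lengths, $|x_\lambda(b)-w|^2$ has first and second partial derivatives of size $O(|\lambda|^2)$. Thus
\[
|x_\lambda(b)-w|^2-|\lambda|^2=\sum_ic_i\eps_{b_i}+O\Bigl(|\lambda|^3\sum_i\eps_{b_i}^2\Bigr),\qquad|c_i|\le C|\lambda|^2,
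\]
with $c_i$ independent of $b$. By injectivity, the sum of $\eps_{b_i}$ over the $\lambda$-good $b$ is $2\sum_b\eps_b+O(|\lambda|^5\cD)=O(|\lambda|^5\cD)$. The left side therefore sums to $O(|\lambda|^8\cD)$. Convexity of the exponential now gives
\[
\sum_{b\ \lambda\text{-good}}g_\tau(|x_\lambda(b)-w|)\ge g_\tau(|\lambda|)\bigl(6N-C\tau|\lambda|^8\cD\bigr).
\]
Together with Lemma~\ref{lem:bonds}, this yields
\[
\mathcal E_\tau\ge\tau\cD\Bigl(2c-C\sum_{\lambda\in\Lambda_+}|\lambda|^8g_\tau(|\lambda|)\Bigr).
\]
The sum tends to $0$ as $\tau\to\infty$, which finishes the proof.
\end{proof}

\subsection{Transplanting the triangular potential}

Let $\cT$ be the set of bond triangles with three regular vertices, and let $\cG$ be their union. These triangles have disjoint interiors. For $T\in\cT$, let $\eps_T$ be the largest $|\eps_b|$ among its sides. Then $|T|=\frac{A_0}2\bigl(1+\frac23\sum_{b\subset T}\eps_b+O(\eps_T^2)\bigr)$. By \eqref{eq:regular}, all but $C\cD$ bonds are sides of two triangles of $\cT$. Consequently,
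\begin{equation}\label{eq:count}
\#\cT=2N+O(\cD),\qquad|\T\setminus\cG|\le C\cD,\qquad\partial\cG\text{ has at most $C\cD$ sides.}
\end{equation}

Call a function $G$ on $\C/\Lambda$ \emph{symmetric} if it is invariant under all symmetries of $\Lambda$. Define $\widetilde G=G\circ A_T^{-1}$ on $T\in\cT$, where $A_T$ maps $T_0$ affinely onto $T$, and define $\widetilde G=0$ off $\cG$. Affine maps preserve means, so $\int\widetilde G=|\cG|\langle G\rangle$. Put
\[
u=V-\widetilde U,\qquad\cR=\int_\T u^2 .
\]
The next lemma shows that $u$, tested against a transplanted function, is of second order.

\begin{lemma}\label{lem:transplant}
\textup{(i)} Let $r$ denote the distance to $W$. There are numbers $m_T$ such that $|u|+r|\nabla u|\le m_T$ on $T$ and $\sum m_T^2\le C(\cR+\cD)$.

\textup{(ii)} Every symmetric $G$ satisfies $\bigl|\int\widetilde Gu\bigr|\le C\langle G^4\rangle^{1/4}\sqrt{\cD(\cR+\cD)}$.
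\end{lemma}

\begin{proof}
(i) Let $T^*$ be the $\frac12$-neighborhood of $T$. It is covered by the bond triangles meeting $T$, and the only points of $W$ in it are the vertices $w_1,w_2,w_3$ of $T$. If all these triangles belong to $\cT$, let $\eps_T^*$ be the largest $|\eps_b|$ among their sides. Otherwise put $\eps_T^*=1$. Then $\sum(\eps^*_T)^2\le C\cD$.

Place an isometric copy of $\Lambda$ so that it has points $w_j^0$ within $C\eps_T$ of the $w_j$. Let $U_T$ be the corresponding copy of $U$, and put
\[
H=U_T+\sum_{j=1}^3\log\Bigl|\frac{z-w_j}{z-w^0_j}\Bigr| .
\]
Then $V-H$ is harmonic on $T^*$. The piecewise affine map from the triangles meeting $T$ to those of the copy sends $w_j$ to $w_j^0$, and it differs from the identity by $O(\eps^*_T)$ in Lipschitz norm. Treating the three logarithms and the smooth part of $U_T$ separately, we get
\[
|H-\widetilde U|+r|\nabla(H-\widetilde U)|\le C\eps_T^*\ \text{ on }T,\qquad\|H-\widetilde U\|_{L^2(T^*)}\le C\eps_T^* .
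\]
The second bound is trivial when $\eps_T^*=1$. Interior estimates for $V-H$ now prove (i) with $m_T=C(\|u\|_{L^2(T^*)}+\eps_T^*)$.

(ii) For $G=1$ we have $\int_\cG u=-\int_{\T\setminus\cG}u$, which is $O(\sqrt{\cD\cR})$ by \eqref{eq:count}. So we may assume $\langle G\rangle=0$ and $\langle G^4\rangle=1$. Solve $\Delta\chi=G$ on $\C/\Lambda$ with $\chi(0)=0$. Then $\chi$ is symmetric, $\|\chi\|_{C^1}\le C$, and $\nabla\chi$ is tangent to the sides of $T_0$.

Let $A$ be the linear part of $A_T$. The vector field $J=A(\nabla\chi)\circ A_T^{-1}$ has divergence $\widetilde G$, is tangent to $\partial T$, and equals $\nabla\widetilde\chi+O(\eps_T)$. Hence
\[
\int_T\widetilde Gu=-\int_TJ\cdot\nabla u=\int_T\nabla\widetilde\chi\cdot\nabla\widetilde U-\int_T\nabla\widetilde\chi\cdot\nabla V+O(\eps_Tm_T).
\]
The first integral on the right equals $\int_{T_0}M\nabla\chi\cdot\nabla U$, where $M=|\det A|(A^tA)^{-1}$. By the threefold symmetry of $T_0$, we may replace $M$ by the scalar $\frac12\operatorname{tr}M$. This scalar is $1+O(\eps_T^2)$, because $\det M=1$. Since $\chi$ vanishes at the vertices, Green's formula gives
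\[
\int_T\nabla\widetilde\chi\cdot\nabla\widetilde U=\pi\langle\chi\rangle+O(\eps_T^2),\qquad
\int_T\nabla\widetilde\chi\cdot\nabla V=\frac{2\pi|T|}{A_0}\langle\chi\rangle+\int_{\partial T}\widetilde\chi\,\partial_nV .
\]
Now sum over $T$. By \eqref{eq:count}, the terms containing $\langle\chi\rangle$ contribute $O(\cD)$. The boundary integrals cancel on common sides, since $\widetilde\chi$ is continuous on $\cG$. Each of the at most $C\cD$ remaining sides contributes $O(1+m_T)$, because $|\widetilde\chi|\le Cr$ and $r|\nabla V|\le C+m_T$. The Cauchy--Schwarz inequality and (i) complete the proof.
\end{proof}

Expanding the square gives $\cX=\cR+2\int\widetilde Uu-|\T\setminus\cG|\langle U^2\rangle$. Apply Lemma~\ref{lem:transplant}(ii) with $G=U$, and then Proposition~\ref{prop:stable}. The result is
\begin{equation}\label{eq:RD}
\cR+\cD\le C\cX .
\end{equation}

\subsection{Minimizers have no deep wells}

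Put $\Phi(v)=\phi_\beta(v)/\beta=(e^{\beta v}-1-\beta v)/\beta^2$. This function is close to $v^2/2$ only when $|v|\ll1/\beta$, so we must bound the negative part of $V$.

\begin{lemma}\label{lem:wells}
If $0<\beta\le1$ and $W$ minimizes $\int e^{\beta V_W}$, then $\int_{D(x,1)}V^-\le C\beta^{-1/2}$ for every $x$.
\end{lemma}

\begin{proof}
Let $s$ be a section with zeros $W$ and $\|s\|_\beta=1$. Then $\log|s|\le V$. By \eqref{eq:phi}, $s$ minimizes $\int\Phi(\log|s|)$ among the sections of its bundle.

The pullback of the bundle to $\C$ has a frame of norm $e^{-\pi|z-x|^2/(2A_0)}$. Let $p$ be half the sum of its translates under the deck group. Then $|p|\le1$ everywhere, $|p|\ge c$ on $D(x,1)$, and $\int_\T|p|^\beta\le C/\beta$.

For $0\le t\le1$ we have $\E|1+\xi t|^\beta=\sum_n\binom{\beta/2}n^2t^{2n}\le1+\beta^2t^2$. Together with Jensen's formula, this gives
\[
\E\,\Phi(\log|s+\xi p|)\le\Phi(\log\max(|s|,|p|))+|p|^\beta .
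\]
By minimality,
\[
\int_\T\bigl[\Phi(\log|s|)-\Phi(\log\max(|s|,|p|))\bigr]\le C/\beta .
\]
Since $\Phi$ decreases on $(-\infty,0]$, the integrand is nonnegative. On $D(x,1)$ it is at least $\Phi(-V^-)-C$. Finally, \eqref{eq:exp} gives $\Phi(-v)\ge\frac13\beta^{-1/2}v$ for $v\ge\beta^{-1/2}$, and the lemma follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\beta\le1$, let $W$ be a minimizer on $\T$, and put $\Psi(v)=\Phi(v)-v^2/2$. Then $\Psi(0)=\Psi'(0)=0$ and $\Psi''(v)=e^{\beta v}-1\ge-(\beta v^-)^{1/2}$. As $U$ is bounded above, $|\Psi(U)|\le C\beta|U|^3$ and $|\Psi'(U)|\le C\beta U^2$.

Expand $\Psi(V)$ about $\widetilde U$. By \eqref{eq:count}, Lemma~\ref{lem:transplant}(ii) with $G=\Psi'(U)$, and \eqref{eq:RD},
\[
\int\Psi(V)\ge|\T|\langle\Psi(U)\rangle-C\beta\cX-\tfrac12\beta^{1/2}I,\qquad I=\int(V^-+\widetilde U^-)^{1/2}u^2 .
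\]
By Lemma~\ref{lem:wells}, a triangle $T\in\cT$ contributes at most $C\beta^{-1/4}m_T^2$ to $I$.

Off $\cG$ we have $\widetilde U=0$ and $u=V$. By \eqref{eq:count}, a maximal $1$-separated subset of $\T\setminus\cG$ has at most $C\cD$ points $x$. The function $V+\pi|z-x|^2/(2A_0)$ is subharmonic, so its $L^4$ norm on $D(x,1)$ is controlled by its $L^2$ norm on $D(x,2)$. Hence
\[
\int_{D(x,1)}(V^-)^{1/2}V^2\le C\beta^{-1/4}\|V\|^2_{L^4(D(x,1))}\le C\beta^{-1/4}\bigl(1+\|u\|^2_{L^2(D(x,2))}\bigr).
\]
The disks $D(x,2)$ have bounded overlap. Thus $I\le C\beta^{-1/4}(\cR+\cD)\le C\beta^{-1/4}\cX$. Since $V$ and $U$ have mean zero, we conclude that
\[
\beta^{-2}|\T|\bigl(\Theta_{N,\beta}(\T)-\langle e^{\beta U}\rangle\bigr)=\int\Phi(V)-|\T|\langle\Phi(U)\rangle\ge\bigl(\tfrac12-C\beta^{1/4}\bigr)\cX .
\]
For $\beta\le\beta_0$ the right side is at least $\cX/4\ge0$.

An arbitrary configuration on a flat torus lifts to a large cover with the same energy, so its energy is at least $\langle e^{\beta U}\rangle$. If equality holds, the lift is a minimizer with $\cX=0$, and so $\cD=0$. Then all points are regular and all bonds have length one, which means that the lift is a triangular lattice. Conversely, a triangular lattice has potential $U$. Therefore $e^{\beta\q_\beta}=\langle e^{\beta U}\rangle$, and Theorem~\ref{thm:main} gives the limit on every surface.
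\end{proof}

\section{Uniformity in moduli and degeneration}\label{sec:moduli}

\subsection{Collar geometry}

In this section $\beta=\infty$, and the metric of area $N$ is $\kappa$ times the hyperbolic metric. Conditions (F1) and (F2) hold for the universal covering maps, where $\rho=(1-|z|^2/(4\kappa))^{-2}$.

We use the collar theorem \cite[Theorems~4.1.1 and~4.1.6]{Bus}. The set $\Gamma$ has at most $3\g-3$ elements. They have disjoint collars $|\sinh t|\le1/\sinh(\ell_\gamma/2)$, with hyperbolic metric $dt^2+\ell_\gamma^2\cosh^2t\,d\theta^2$ and $\theta\in\R/\Z$. A point with injectivity radius $\iota<1/2$ lies in one of these collars, and there $\sinh\iota=\sinh(\ell_\gamma/2)\cosh t$.

Put $\lambda=\kappa\ell_\gamma$ and $y=\lambda\sinh t$, with $\gamma$ oriented as the boundary of the side $y<0$. The collar contains the region $|y|\le\kappa$, and the rescaled metric is
\[
\frac{dy^2}P+P\,d\theta^2,\qquad P=\frac{\lambda^2+y^2}\kappa,\qquad dA=dy\,d\theta .
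\]
For $r\le\sqrt\kappa/3$, the formula for $\iota$ shows that $X\setminus X_r$ lies in the parts of the collars where $P\le9r^2$. This gives (F3), which is trivial for larger $r$.

Put $A=3r_0$, let $Z_\gamma=\{P\le A^2\}$ in the collar of $\gamma$, and let $Z=\bigcup Z_\gamma$. Then $X\setminus Z\subset X_{r_0}$ and $\sigma(Z)\le C\kappa^{-1/2}$. Every point of $Z$ lies on a noncontractible loop of length at most $A$. So $Z$ is disjoint from the squares of Lemma~\ref{lem:tile}.

The function $k_a(y)$ in \eqref{eq:E} increases as $a$ moves away from $y$. Hence $k(y)=\min_{a\in\alpha+\Z}k_a(y)$ is attained at a point of $\alpha+\Z$ adjacent to $y$, and
\begin{equation}\label{eq:ktail}
k(y)\le C/(\lambda^2+y^2)\qquad\text{if }\lambda^2+y^2\ge4 .
\end{equation}
Since $2\pi\kappa/N=1/(2\g-2)$, it follows that
\begin{equation}\label{eq:thin}
\sum_\gamma\int_{Z_\gamma}2\pi\kappa\,k\,d\sigma=\frac1{2\g-2}\sum_\gamma E(\kappa\ell_\gamma,\alpha_\gamma)+O(\kappa^{-1/2}).
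\end{equation}

\subsection{Sections on a collar}

Let $s\ne0$ be a holomorphic section of $L$ on a collar, and let $v(y)$ be the mean of $\log|s|$ over the circle at height $y$. Averaging the equation for $\log|s|$ gives
\[
Pv'(y)=2\pi(a(y)-y),
\]
where $a(y)$ is a nondecreasing step function with integer jumps. By the argument principle, its class $\alpha_\gamma\in\R/\Z$ depends only on $L$.

Put $h_a=2\pi\kappa k_a$, so that $Ph_a'=2\pi(y-a)$. If $a(y)=a$ near $y_0$, then $P(v+h_a)'=2\pi(a(y)-a)$ changes sign from nonpositive to nonnegative at $y_0$. Thus
\begin{equation}\label{eq:tangent}
v+h_a\ \text{ attains its minimum over the collar at }y_0 .
\end{equation}
The bundle is holomorphically trivial on the collar. For each $a\in\alpha_\gamma+\Z$ it has a frame $e_a$ with $|e_a|=e^{-h_a}$. To obtain it, multiply any frame by a power of the annulus coordinate and by the exponential of a holomorphic function.

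The vectors $\alpha$ arising from bundles $L$ are exactly the balanced ones. Indeed, $L$ has a nonzero global section because $N\ge\g$, and Green's formula on $Y$ gives the balance relation. Conversely, tensoring with the flat unitary bundle of a character $\vartheta:H_1(X,\Z)\to\R/\Z$ shifts $\alpha_\gamma$ by $\vartheta(\gamma)$, up to a common sign. The relations among the classes of the $\gamma$ are generated by the boundaries $\partial Y$. Since $\R/\Z$ is divisible, every difference of two balanced vectors is such a shift.

\subsection{The asymptotic formula}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
For the lower bound, let $\|s\|_\infty=1$, so that $v\le0$. Fix a height $y_0$ in $Z_\gamma$ that is not a jump, and put $a=a(y_0)$. Let $a'$ be the point of $\alpha_\gamma+\Z$ nearest to $y_0$ in the closed interval between $y_0$ and $a$. By \eqref{eq:tangent},
\[
-v(y_0)\ge h_a(y_0)-h_a(a')\ge h_{a'}(y_0)\ge2\pi\kappa\,k(y_0).
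\]
Integrate over $Z$ using \eqref{eq:thin}, and add the contribution \eqref{eq:lower} of the squares. With \eqref{eq:rate}, this proves the lower bound.

For the upper bound, choose $L$ with a minimizing $\alpha$. For each nonempty $Z_\gamma$ and each $a\in\alpha_\gamma+\Z$ with $|a|\le A\sqrt\kappa+1$, put
\[
p_{\gamma,a}=\chi e_a-T\bar\partial(\chi e_a).
\]
Here $\chi(y)$ equals $1$ for $|y|\le3A\sqrt\kappa$ and vanishes for $|y|\ge3A\sqrt\kappa+1$. On its support $P\le C$, so $|\nabla\chi|\le C$ and $h_a(y)\ge c(y-a)^2$. It follows that $\sum_a|\chi e_a|\le C$ and $\sum_a|\bar\partial(\chi e_a)|\le Ce^{-c\kappa}$. The collars are disjoint, so $\sum_{\gamma,a}|p_{\gamma,a}|\le C$ as in Lemma~\ref{lem:peak}.

We also have $|p_{\gamma,a}/e_a-1|\le1/2$ on the circle $y=a$. For the section $p_{\gamma,a}$ we therefore have $a(y)=a$ near that circle and $v(a)\ge-\log2$. By \eqref{eq:tangent}, $v\ge-h_a-\log2$ on the whole collar.

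Now take
\[
s=s_1+\eps\sum_j\xi_jp_j+\eps\sum_{\gamma,a}\xi_{\gamma,a}p_{\gamma,a},
\]
with $s_1$ from Proposition~\ref{prop:glue}. Then $\log\|s\|_\infty\le C\delta$. Off $Z$, \eqref{eq:random} gives $\E\log|s|\ge\log\max(|s_1|,\eps)$. This function is at most $C\delta$ on $Z$, so its integral over $X\setminus Z$ is at least $-a_\infty(R)-C\delta$. On a circle in $Z_\gamma$, \eqref{eq:random} shows that the mean of $\E\log|s|$ is at least $\log(\eps/2)-2\pi\kappa k(y)$.

Add the two contributions, use \eqref{eq:thin} and \eqref{eq:aq}, and choose phases that do at least as well as the expectation. The upper bound follows from \eqref{eq:sec}.
\end{proof}

\subsection{Growth rates}

It remains to estimate the cost of one collar.

\begin{lemma}\label{lem:E}
There is $\lambda_0>0$ such that $E(\lambda,\alpha)\le C$ for $\lambda\ge\lambda_0$. For $\lambda<\lambda_0$ and $M=\log(1/\lambda)$ the following hold.
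\begin{enumerate}
\item[(i)] $E(\lambda,0)\le2\log M+C$, and $E(\lambda,\alpha)\ge2\log M-C$ for all $\alpha$.
\item[(ii)] If $\dist(\alpha,\Z)\ge\eta>0$, then $E(\lambda,\alpha)=M+O_\eta(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from $k\le\lambda^{-2}$ and \eqref{eq:ktail}. Since $k_{-a}(-y)=k_a(y)$, we may assume $0\le\alpha\le1/2$. For $0<y\le b\le2$, direct integration gives
\begin{equation}\label{eq:kb}
\frac by-\log\frac6y-\frac{\lambda^2}{y^3}\le k_b(y)\le\frac by .
\end{equation}
The two error terms have bounded integrals over $[\lambda,2]$. We also have
\begin{equation}\label{eq:cross}
k_a(y)\ge\frac{\pi|a|}{4\lambda}\qquad\text{if }ay\le0\text{ and }|y|\ge\lambda .
\end{equation}

(i) For $\alpha=0$, the range $|y|\ge1$ contributes $O(1)$, and $k\le\min(M+1,1/|y|)$ for $|y|\le1$. This gives the upper bound.

Suppose $\alpha\le\sqrt\lambda$. On $6/M\le|y|\le1/2$ we have $k_\alpha(y)\ge\frac{\log(|y|/\sqrt\lambda)-1}{1+\lambda}\ge M/3$. So there $k=k_{\alpha+1}$ for $y>0$ and $k=k_{\alpha-1}$ for $y<0$. By \eqref{eq:kb}, these ranges contribute $2\log M+O(1)$.

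Suppose instead $\alpha\ge\sqrt\lambda$. Then \eqref{eq:cross} shows that $k=k_{\alpha-1}$ on $[-1/2,-2\sqrt\lambda]$. This range contributes at least $M/4-C\ge2\log M-C$.

(ii) The ranges $y\notin[\alpha-1,\alpha]$ and $|y|\le2\lambda/\eta$ contribute $O_\eta(1)$. For the second range, use $k\le\pi/\lambda$. On the rest, \eqref{eq:cross} gives $k=k_\alpha$ for $y>0$ and $k=k_{\alpha-1}$ for $y<0$. By \eqref{eq:kb}, the total is $\alpha M+(1-\alpha)M+O_\eta(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
By Gauss--Bonnet, $N\sigma(Y)\in\frac1{2\g-2}\Z$ for every subsurface $Y$ bounded by geodesics.

Given a balanced $\alpha$, put $S=\{\gamma:\dist(\alpha_\gamma,\Z)\ge1/(6\g^2)\}$. Let $Y$ be a component left after cutting along $\Gamma\setminus S$. Adding the balance relations inside $Y$ shows that $N\sigma(Y)$ is at distance less than $1/(2\g-2)$ from an integer. It is therefore an integer, and $S$ is admissible. Lemma~\ref{lem:E} and Theorem~\ref{thm:moduli} give the lower bound.

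Conversely, let $S$ be admissible. Consider the graph whose vertices are the components of the complement of $\Gamma$ and whose edges are the elements of $S$. The numbers $N\sigma(Y)$ sum to an integer over each connected component of this graph. So the balance relations can be solved along a spanning forest, with all $\alpha_\gamma\in\frac1{2\g-2}\Z$ and with $\alpha_\gamma=0$ off $S$. Lemma~\ref{lem:E} and the inequality $2\log M\le M$ give the upper bound.
\end{proof}

\end{document}
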